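\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title{Scalar multiplication without continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hieronymi's theorem that, for a subfield $K$ of $\R$, the ordered $K$-vector space $\R$ with a predicate for $\Z$ has a decidable theory exactly when $[K:\Q]\leq 2$. Both directions are derived directly from classical results. A separate short argument shows that $(\R,<,+,\Z,\Z a)$ defines multiplication by $a$ for every quadratic $a$.
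\end{abstract}
\maketitle

\section{Introduction}

The structure $(\R,<,+,\Z)$ has a decidable first order theory. This goes back to Skolem \cite{skolem}, and quantifier elimination proofs were given by Weispfenning \cite{weis} and Miller \cite{ivp}. The theory of $(\R,<,+,\cdot,\Z)$, on the other hand, contains arithmetic and is undecidable \cite{Goedel,Church}. Between the two lie the structures
\[
\Cal S_a:=(\R,<,+,\Z,\lambda_a),\qquad \lambda_a(x):=ax,
\]
for $a\in\R$. Call $a$ quadratic if $[\Q(a):\Q]\leq 2$; this includes the rational numbers. Building on \cite{HT,H-Two}, Hieronymi \cite{H} determined which of these structures are decidable.

\begin{thmA} Let $a\in \R$. Then $\Cal S_a$ has a decidable theory exactly when $a$ is quadratic.
\end{thmA}

\noindent The same paper treats arbitrary sets of scalars. In the first of the next two statements, parameters are allowed in definitions.

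\begin{thmB} For every $S\subseteq\R$, exactly one of the following has the same definable sets as $(\R,<,+,\Z,(\lambda_b)_{b\in S})$:
\begin{itemize}
\item[(i)] $(\R,<,+,\Z)$,
\item[(ii)] $\Cal S_a$ for some quadratic irrational $a$,
\item[(iii)] $(\R,<,+,\cdot,\Z)$.
\end{itemize}
\end{thmB}

\begin{thmC} For a subfield $K$ of $\R$, the structure $(\R,<,+,\Z,(\lambda_b)_{b\in K})$ has a decidable theory exactly when $[K:\Q]\leq 2$.
\end{thmC}

\noindent The original proof has three stages. In \cite{H-Two} the structure $\Cal R_a:=(\R,<,+,\Z,\Z a)$, for quadratic $a$, is interpreted in the monadic second order theory of one successor. This uses Ostrowski representations of integers and of reals, and the addition automaton of Hieronymi and Terry \cite{HTerry}. In \cite{H} the periodic continued fraction of $\sqrt d$ is used to define $\lambda_{\sqrt d}$ in $\Cal R_{\sqrt d}$. Undecidability comes from a general criterion of Hieronymi and Tychonievich \cite{HT} for defining every projective set. Here we use none of these results. We prove the following two statements from scratch.

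\begin{prop}\label{prop:dec} If $K$ is a real quadratic field, then $(\R,<,+,\Z,(\lambda_b)_{b\in K})$ has a decidable theory.
\end{prop}

\begin{prop}\label{prop:mult} If $1,a,b$ are $\Q$-linearly independent, then multiplication on $\R$ is definable in $(\R,<,+,\Z,\lambda_a,\lambda_b)$.
\end{prop}

\begin{proof}[Proof of Theorems A, B and C from Propositions \ref{prop:dec} and \ref{prop:mult}]
If $[K:\Q]\leq 2$, then $K$ lies in a real quadratic field and Proposition \ref{prop:dec} applies. Otherwise $K$ contains $a,b$ as in Proposition \ref{prop:mult}, so that $(\N,+,\cdot)$ is definable using only $\lambda_a$ and $\lambda_b$. This proves Theorem C. In any expansion of $(\R,<,+)$, the numbers $b$ for which $\lambda_b$ is definable form a field. Hence the same two cases, with $K=\Q(a)$, prove Theorem A.

For Theorem B, we are likewise in case (i), (ii) or (iii) according as $\Q(S)$ has degree one, two or more. The structures in (ii) and (iii) define a dense and codense set of the form $\Z+\Z a$, and by quantifier elimination \cite{weis,ivp} the structure in (i) defines no dense and codense set. Finally, multiplication is the only biadditive map $\R^2\to\R$ that sends $(1,1)$ to $1$ and is nonnegative on $\R_{\geq0}^2$. As this is a first order condition, parameters can be removed from any definition of multiplication. So Theorem A separates (ii) from (iii).
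\end{proof}

\noindent For Proposition \ref{prop:dec} we write real numbers in a base $\eps\in K$ for which $\eps+\eps^{-1}$ is an integer, and we make no attempt to choose unique expansions. Multiplication by $\eps$ is then a shift, equality is witnessed by a bounded sequence of carries, and the integers are the values of the palindromes. For Proposition \ref{prop:mult} we code every finite subset of $\N$ by three natural numbers, adding one element at a time with Kronecker's theorem.\newline

\noindent The middle stage of the original proof is therefore no longer needed. Since it is the main new result of \cite{H}, we give a short independent proof of it as well.

\begin{thmD} If $a$ is quadratic, then $\lambda_a$ is definable in $\Cal R_a$.
\end{thmD}

\noindent Theorem D of \cite{H} is the case $a=\sqrt d$ with $d\in\Q$. The case of a general quadratic $a$ is left open in the conclusion of that paper.\newline

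\noindent Our arguments owe several ideas to earlier work. Lemma \ref{lem:carry} is an explicit instance of Frougny's theorem \cite{Frougny} that finite automata can compare expansions in a Pisot base. Folding an expansion at the radix point, so that an automaton can recognize the integers in a quadratic unit base, is due to Frougny and Sakarovitch \cite{FS}. Jain et al.\ \cite{JKSTZ} present ordered rings containing $\sqrt d$ by automata. Gao et al.\ \cite[Theorem 14]{Gao} do so for the ordered $\Q(\sqrt d)$-vector space $\R$, although their statement has no predicate for $\Z$. Closest to Proposition \ref{prop:dec} is the work of Hieronymi, Manthe and Schulz \cite{HMS}. They show that definability in $\Cal S_a$ corresponds to recognizability both of Ostrowski representations and of folded expansions in a quadratic Pisot base. Schaeffer, Shallit and Zorcic \cite{SSZ} give a simple decidability proof for quadratic Beatty sequences, which takes the Ostrowski addition automaton as given. What we add is that palindromes yield the whole interpretation directly, with no second numeration system and no normal forms.

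Proposition \ref{prop:mult} is due to Hieronymi and Tychonievich \cite{HT}. From them we take the idea of storing information in best approximations, and the final passage from $\Z$ to $\R$. We replace their infinite construction by a short finite induction. Coding arbitrary finite data by a few integers is also the method of Hieronymi and Schulz \cite{HS}, developed further by Karimov, Nieuwveld and Ouaknine \cite{KNO}. The definition of multiplication from addition and finite sets is classical; see Robinson \cite{Robinson}.\newline

\noindent Section 2 lists the classical facts we use. Propositions \ref{prop:dec} and \ref{prop:mult} are proved in Sections 3 and 4, and Theorem D in Section 5. These three sections are independent of each other.

\subsection*{Notation} We have $0\in\N$. Except in Theorem B, definitions use no parameters. For $x\in\R$ we write $\|x\|$ for the distance from $x$ to $\Z$, and $\fr(x):=x-\lfloor x\rfloor$. In decision problems, elements of a quadratic field are given by their coordinates in a fixed basis over $\Q$.

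\section{Three classical facts}

\noindent Let $\Cal B$ be the two-sorted structure consisting of $\N$, its power set, the membership relation and the successor function on $\N$.

\begin{fact}[B\"uchi \cite{Buchi}]\label{fact:buchi} The theory of $\Cal B$ is decidable.
\end{fact}

\begin{fact}[Kronecker, see {\cite[Chapter XXIII]{HW}}]\label{fact:kron} Let $1,\theta_1,\dots,\theta_r$ be $\Q$-linearly independent, let $x_1,\dots,x_r\in\R$ and let $\delta>0$. Then there are arbitrarily large $n\in\N$ with $\|n\theta_i-x_i\|<\delta$ for all $i$.
\end{fact}

\noindent The third fact is the solvability of Pell's equation: if $D\in\N$ is not a square, then $u^2-Dv^2=1$ for some positive integers $u,v$ (see \cite[Chapter XIV]{HW}). We use it in the following form.

\begin{fact}\label{fact:pell} Let $a$ be a quadratic irrational and $\Lambda:=\Z+\Z a$. There is $\eps\in\Q(a)$ with $\eps>1$ and Galois conjugate $\eps^{-1}$, such that $t:=\eps+\eps^{-1}$ is an integer, $t\geq3$ and $\eps\Lambda=\Lambda$. In particular, $\Q(\eps)=\Q(a)$.
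\end{fact}
\begin{proof} Write $Aa^2=Ba+C$ with $A,B,C\in\Z$ and $A\neq0$. The irrational number $\omega:=|2Aa-B|$ satisfies $\omega^2=B^2+4AC$ and $\omega\Lambda\subseteq\Lambda$. Take positive integers $u,v$ with $u^2-\omega^2v^2=1$ and set $\eps:=u+v\omega$. Then $\eps^{-1}=u-v\omega$ and $t=2u\geq4$. Both $\eps$ and $\eps^{-1}$ map $\Lambda$ into itself.
\end{proof}

\section{Deciding scalar multiplication}

Let $K$ be a real quadratic field, and take $\eps$ and $t$ from Fact \ref{fact:pell} with $K=\Q(\eps)$.

\begin{defn} For $M\in\N$, let $W_M$ be the set of sequences $x=(x_k)_{k\in\Z}$ of integers such that $|x_k|\leq M$ for all $k$, and $x_k=0$ for all sufficiently large positive $k$. The \textbf{value} of $x$ is
\[
[x]:=\sum_{k\in\Z}x_k\eps^k.
\]
\end{defn}

\begin{lem}\label{lem:carry} Let $x\in W_M$. Then $[x]=0$ if and only if there is $c\in W_M$ such that
\begin{equation}\label{eq:carry}
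x_k=c_{k-1}-tc_k+c_{k+1}\quad\hbox{for all }k\in\Z.
\end{equation}
\end{lem}
\begin{proof} If \eqref{eq:carry} holds, then $[x]=(\eps-t+\eps^{-1})[c]=0$. Conversely, suppose $[x]=0$ and set
\[
c_k:=\frac{1}{\eps^{-1}-\eps}\sum_{j\in\Z}x_j\eps^{-|k-j|}.
\]
The expression $\eps^{-|n-1|}-t\eps^{-|n|}+\eps^{-|n+1|}$ equals $\eps^{-1}-\eps$ for $n=0$ and vanishes for all other $n\in \Z$. This gives \eqref{eq:carry}. Summing the geometric series,
\[
|c_k|\leq \frac{M}{\eps-\eps^{-1}}\cdot\frac{\eps+1}{\eps-1}=\frac{M}{t-2}\leq M.
\]
For large $k$ the sum defining $c_k$ is $\eps^{-k}[x]=0$. Hence \eqref{eq:carry} shows by downward induction that every $c_k$ is an integer.
\end{proof}

\begin{lem}\label{lem:pal} Let $r\in\R$.
\begin{itemize}
\item[(i)] $r\geq0$ if and only if $r=[x]$ for some $x\in W_t$ with $x_k\geq0$ for all $k$.
\item[(ii)] $r\in\Z$ if and only if $r=[x]$ for some $x\in W_t$ with $x_k=x_{-k}$ for all $k$.
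\end{itemize}
\end{lem}
\begin{proof} For (i), take the greedy expansion of $r$ in base $\eps$ and note that $\eps<t$. For (ii), let $L_k:=\eps^k+\eps^{-k}$. These numbers are integers, since $L_0=2$, $L_1=t$ and $L_{k+1}=tL_k-L_{k-1}$. A symmetric $x\in W_t$ has finitely many nonzero entries, so
\[
[x]=x_0+\sum_{k\geq1}x_kL_k\in\Z.
\]
Conversely, the sequence $1,L_1,L_2,\dots$ is increasing, and each term is at most $t$ times the one before. So the greedy algorithm writes every natural number as such a sum with $0\leq x_k\leq t$. For negative integers, change all signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}] Code $x\in W_M$ by the finitely many sets
\[
\{k\in\N : x_k=i\}\quad\hbox{and}\quad\{k\in\N : x_{-k}=i\}\qquad(|i|\leq M).
\]
The set of codes is definable in $\Cal B$. So is any condition on finitely many coded sequences that requires, for every $k\in\Z$, a fixed relation between their entries in positions $k-1$, $k$, $k+1$ and $-k$.

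By Lemma \ref{lem:pal}(i) and a change of signs, $x\mapsto[x]$ maps $W_t$ onto $\R$. Apply Lemma \ref{lem:carry}, with $M=3t$, to the sequences with entries $x_k-y_k$, $x_k+y_k-z_k$ and $x_{k-1}-y_k$. It shows that the relations
\[
[x]=[y],\qquad [x]+[y]=[z],\qquad \eps[x]=[y]
\]
on $W_t$ are definable in $\Cal B$. By Lemma \ref{lem:pal}, so are $[x]\geq0$ and $[x]\in\Z$. Thus $\Cal S_\eps$ is interpretable in $\Cal B$, and its theory is decidable by Fact \ref{fact:buchi}. Finally, given $b\in K$ we can compute integers $i,j,l$ with $l>0$ and $lb=i+j\eps$. Then $\lambda_b(r)=s$ is equivalent to $ir+j\lambda_\eps(r)=ls$, so the symbols $\lambda_b$ can be eliminated effectively.
\end{proof}

\section{Defining multiplication}

Let $1,a,b$ be $\Q$-linearly independent. In this section definability refers to $(\R,<,+,\Z,\lambda_a,\lambda_b)$.

\begin{defn} For $\theta\in\{a,b\}$ and $n,s\in\N$, let $g_\theta(n,s)$ be the $k\in\{0,\dots,s\}$ for which $\|(n-k)\theta\|$ is least.
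\end{defn}

\noindent This $k$ is unique because $\theta$ is irrational. Indeed, if $n\leq s$, then only $k=n$ gives the value $0$. If $n>s$, then the integers $n-k$ are positive and distinct, so they give distinct values. Thus $g_\theta$ is a definable function with the following properties, the second of which follows from uniqueness and continuity.
\begin{itemize}
\item[(1)] If $n\leq s$, then $g_\theta(n,s)=n$.
\item[(2)] Fix $n,N\in\N$. If $\|n'\theta-n\theta\|$ is small enough, then $g_\theta(n',s)=g_\theta(n,s)$ for all $s\leq N$.
\end{itemize}
For $n,m,\ell\in\N$ set
\[
R(m):=\{s\in\N_{>0} : g_a(m,s)=s\},\qquad X(n,m,\ell):=\{g_b(g_a(n,s),\ell) : s\in R(m)\}.
\]
By (1) we have $R(m)\subseteq\{1,\dots,m\}$, and $m\in R(m)$ if $m>0$.

\begin{lem}\label{lem:code} Every subset of $\{0,\dots,\ell\}$ equals $X(n,m,\ell)$ for some $n,m\in\N$.
\end{lem}
\begin{proof} The empty set is $X(0,0,\ell)$. Given $n,m$ and $k\leq\ell$, we find $n',m'$ with
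\[
X(n',m',\ell)=X(n,m,\ell)\cup\{k\}.
\]
By Fact \ref{fact:kron} and (2), we can choose $n'$ with $\|n'a-na\|$ and $\|n'b-kb\|$ so small that
\[
g_a(n',s)=g_a(n,s)\ \hbox{ for all } s\leq m,\qquad g_b(n',\ell)=g_b(k,\ell)=k.
\]
Let $N:=\max\{m,n'\}$. In the same way, choose $m'>N$ with $g_a(m',s)=g_a(m,s)$ for all $s\leq N$. Then $R(m')$ consists of $R(m)$ together with some numbers greater than $N$, one of which is $m'$. The elements of $R(m)$ contribute exactly $X(n,m,\ell)$ to $X(n',m',\ell)$. Each element $s>N$ has $g_a(n',s)=n'$ by (1), and so contributes $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}] The relation $k\in X(n,m,\ell)$ is definable, so by Lemma \ref{lem:code} we can quantify over the finite subsets of $\N$. A positive integer $m$ divides $n\in\N$ if and only if some finite $X\subseteq\N$ contains $n$, and contains $x-m$ for each nonzero $x\in X$. So divisibility is definable. For $n\geq1$, the least positive common multiple of $n$ and $n+1$ is $n^2+n$. Since $2mn=(m+n)^2-m^2-n^2$, multiplication is definable on $\N$, and hence on $\Z$. For $p,q,m,n\in\Z$ we have
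\[
(p+\lambda_a(m))(q+\lambda_a(n))=pq+\lambda_a(pn+qm)+\lambda_a(\lambda_a(mn)).
\]
Thus the restriction of multiplication to the dense set $\Z+\Z a$ is definable. The closure of its graph is definable too, and it is the graph of multiplication on $\R$.
\end{proof}

\section{Defining scalar multiplication}

Theorem D is trivial for rational $a$, and $\Cal R_a=\Cal R_{-a}$. So let $a>0$ be a quadratic irrational, and take $\Lambda$ and $\eps$ as in Fact \ref{fact:pell}. In this section definability refers to $\Cal R_a$. We will describe each real number by a subset of a discrete set $E$, and show that near $0$ multiplication by $\eps$ shifts $E$ by a fixed number of places.

\subsection*{Cells} The \textbf{height} of $p=m+na\in\Lambda$ is $h(p):=n$. Since $h(p)a$ is the only $y\in\Z a$ with $p-y\in\Z$, the relation $h(p)\leq h(q)$ is definable. Each element of $\Lambda$ is definable as well.

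For $n\in\N$, the points of $\Lambda$ with height in $\{0,\dots,n\}$ cut $\R$ into intervals $[p,q)$, which we call the \textbf{cells} of level $n$. Thus $[p,q)$ is a cell of some level if and only if $p<q$ are points of $\Lambda$ with nonnegative heights and
\begin{equation}\label{eq:cell}
\hbox{no } r\in\Lambda\cap(p,q)\hbox{ satisfies } 0\leq h(r)\leq\max\{h(p),h(q)\}.
\end{equation}
This is a definable condition. Each level is invariant under translation by $1$ and refines the previous level. By Fact \ref{fact:kron}, the greatest length of a cell of level $n$ tends to $0$. So the definable set $E$ of all lengths of cells is a decreasing sequence with limit $0$. For a cell $J$ and $x\in J$, let $T_J(x)\subseteq E$ be the set of lengths of the cells $I$ with $x\in I\subseteq J$.

\begin{lem}\label{lem:sep} If $x<y$ lie in a cell $J$, then $T_J(x)\neq T_J(y)$.
\end{lem}
\begin{proof} Let $n$ be the last level at which $x$ and $y$ share a cell $[p,q)$. This cell is contained in $J$ and has length at most $1$. So at level $n+1$ it is cut at a single point $r$, and $x<r\leq y$. Below $q-p$, the largest element of $T_J(x)$ is $r-p$, and the largest element of $T_J(y)$ is $q-r$. These differ, because $h(2r)=2n+2>h(p+q)$.
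\end{proof}

\noindent The next observation is familiar from the three distance theorem \cite{Sos}.

\begin{lem}\label{lem:zero} A number $e>0$ lies in $E$ if and only if $[0,e)$ or $[-e,0)$ is a cell.
\end{lem}
\begin{proof} Let $[p,q)$ be a cell, and let $w\in\{p,q\}$ have least height. Then $[p-w,q-w)$ is a cell: its endpoints have nonnegative heights, and if $r$ violated \eqref{eq:cell} for it, then $r+w$ would violate \eqref{eq:cell} for $[p,q)$.
\end{proof}

\begin{lem}\label{lem:scale} There is $\gamma>0$ such that, for $-\gamma<p<q<\gamma$, the interval $[p,q)$ is a cell if and only if $[\eps p,\eps q)$ is a cell.
\end{lem}
\begin{proof} Let $p'$ denote the Galois conjugate of $p\in\Lambda$. From $h(p)=(p-p')/(a-a')$ and $\eps'=\eps^{-1}$ we get
\[
h(\eps p)=\eps^{-1}h(p)+\frac{\eps-\eps^{-1}}{a-a'}\,p.
\]
If $0<|p|<1$, then $|h(p)|\geq1$. So there is $\gamma>0$ such that $h(\eps p)$ and $h(p)$ have the same sign whenever $|p|<2\gamma$. Applying this to differences, we see that multiplication by $\eps$ preserves all comparisons between heights of points of $\Lambda\cap(-\gamma,\gamma)$, including the point $0$. It also preserves the order of $\R$, and $\eps\Lambda=\Lambda$. The lemma now follows from the description \eqref{eq:cell} of the cells.
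\end{proof}

\subsection*{Proof of Theorem D} Fix a cell $J=[0,\delta)$ with $\delta<\gamma$. Then $\eps J$ is a cell too. By Lemmas \ref{lem:zero} and \ref{lem:scale}, $\lambda_\eps$ is an order isomorphism from $E\cap(0,\delta]$ onto $E\cap(0,\eps\delta]$. It therefore moves each element of $E\cap(0,\delta]$ up by exactly $m$ places in $E$, where $m$ is the size of $E\cap(\delta,\eps\delta]$. So the restriction of $\lambda_\eps$ to $E\cap(0,\delta]$ is definable.

Let $x\in J$. Lemma \ref{lem:scale} gives $T_{\eps J}(\eps x)=\eps T_J(x)$. By Lemma \ref{lem:sep}, $\eps x$ is then the only $y\in\eps J$ with
\[
T_{\eps J}(y)=\eps T_J(x).
\]
This condition on $(x,y)$ is definable, because $T_J(x)\subseteq E\cap(0,\delta]$. Hence $\lambda_\eps$ is definable on $J$. Multiplication by each rational number is definable and $a\in\Q+\Q\eps$, so $\lambda_a$ is definable on $J$, and by rescaling on $[0,1)$.

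Now write $Aa^2=Ba+C$ with $A,B,C\in\Z$ and $A\neq0$. Then $C\neq0$, as $a$ is irrational. For $k\in\Z$ we have $Aa\fr(ka)\in Ck+\Z a$. Thus, for $n\in\Z$ and $y\in\Z a$,
\[
y=na\quad\hbox{if and only if}\quad A\lambda_a(\fr(y))-Cn\in\Z a.
\]
So $\lambda_a$ is definable on $\Z$. Since $\lambda_a(x)=\lambda_a(\lfloor x\rfloor)+\lambda_a(\fr(x))$, it is definable on $\R$. \qed

\section{Conclusion}

Sections 3 and 4 give a complete proof of the criterion in Theorem A. Besides the undecidability of arithmetic, they rely only on B\"uchi's theorem, Kronecker's theorem and Pell's equation. We close with three remarks.

\subsection*{1} The hypothesis of Theorem D is necessary. By \cite[Theorem B]{Sturmian}, the set of sentences that hold in $\Cal R_\alpha$ for all irrational $\alpha\in(0,1)$ is decidable. Suppose that $a$ is not quadratic and that $\Cal R_a$ defines $\lambda_a$. Passing to a rational multiple, we may assume $a\in(0,1)$. By Proposition \ref{prop:mult}, applied to $a$ and $a^2$, some formula defines multiplication in $\Cal R_a$. As noted in the introduction, a single sentence $\sigma$ expresses that this formula defines multiplication. A sentence of arithmetic is then true exactly when $\sigma$ implies its translation in every $\Cal R_\alpha$. This would make arithmetic decidable.

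\subsection*{2} The results of \cite{HT} are more general than Proposition \ref{prop:mult}. For instance, predicates for $\Z a$ and $\Z b$ suffice there in place of the functions $\lambda_a$ and $\lambda_b$. We have proved only what Theorems A, B and C require.

\subsection*{3} The shorter proof does not make the decision problem easy. For irrational $a$ the structure $\Cal S_a$ defines a copy of $\Cal B$ by \cite[Theorem D]{H-Two}, so the high cost of B\"uchi's procedure cannot be avoided. See \cite{HNP} for bounds in terms of quantifier alternations.

\end{document}
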